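\documentclass[12pt]{amsart}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\nn}{{\mathfrak n}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{An Elementary Proof of the Degree Bound for Relations among Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a finite group whose order is invertible in the base field.
Derksen showed that the relations among minimal generators of a ring of
$G$-invariants are generated in degree at most $2\tau\leq 2|G|$, where $\tau$
is the first degree in which the Hilbert ideal contains all forms.
We give a short proof which uses no homological algebra. It needs only the
Reynolds operator and the fact that adjacent transpositions generate the
symmetric group.
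\end{abstract}
\maketitle

\section{Introduction}
Throughout, $K$ is a field, $G$ is a finite group whose order is nonzero in
$K$, and $V$ is a finite dimensional representation of $G$ over $K$. We write
$T=\bigoplus_{d\geq 0}T_d$ for the polynomial ring $K[V]$ and $R=T^G$ for the
ring of invariants. Noether \cite{Noether} showed in characteristic $0$ that
invariants of degree at most $|G|$ suffice to generate $R$. Fleischmann
\cite{Fleischmann} and Fogarty \cite{Fogarty} proved this in the present
generality.

This note concerns the corresponding bound for relations. Choose a minimal set
$f_1,\dots,f_r$ of homogeneous generators of $R$, of degrees $d_1,\dots,d_r$.
Give $S=K[x_1,\dots,x_r]$ the grading with $\deg(x_j)=d_j$, and let
$\varphi:S\to R$ be the algebra homomorphism sending $x_j$ to $f_j$. Its kernel
$J$ is the {\it syzygy ideal}. The {\it Hilbert ideal} is the ideal
$I=(f_1,\dots,f_r)$ of $T$; it contains all homogeneous invariants of positive
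degree. Let $\tau=\tau_G(V)$ be the least integer $d\geq 1$ with
$T_d\subseteq I$. Then $T_d\subseteq I$ for every $d\geq\tau$. We will give a
new proof of the main result of \cite{Derksen}.

\begin{theorem}[{Derksen \cite[Theorem 2]{Derksen}}]\label{main}
The ideal $J$ is generated by elements of degree at most $2\tau_G(V)$, and
$2\tau_G(V)\leq 2|G|$.
\end{theorem}

Derksen first uses Castelnuovo-Mumford regularity to show that the $T$-module
of syzygies of $f_1,\dots,f_r$ is generated in degree at most $\tau+1$. He
deduces a bound for $\Tor_2^R(K,K)$, and transfers it to $\Tor_1^S(R,K)$ by
the five-term exact sequence for a change of rings. He also conjectured a
similar bound for higher syzygies. Snowden \cite{Snowden} obtained a weaker
one. Chardin and Symonds \cite{CS} disproved the conjecture, and showed that
$\Tor_i^S(R,K)$ vanishes above degree $(i+1)\tau+i-1$. For $i=1$ this is a
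second proof of Theorem~\ref{main}. They view $\Tor_i^S(R,K)$ as a direct
summand of the Koszul homology $H_i(f_1,\dots,f_r;T)$, which can be bounded by
spectral sequences or by a regularity argument of Bruns, Conca and R\"omer
\cite[Proposition 3.3]{BCR}. The last route is the shortest one known to us. It
still needs the description of $\Tor$ by Koszul homology and the regularity
bound for the syzygies of $f_1,\dots,f_r$ over $T$.

Our proof needs neither, and never examines the syzygies over $T$. Put
$\nn=(x_1,\dots,x_r)\subseteq S$. The Reynolds operator gives a pairing
$$
\langle\ ,\ \rangle:I\times I\to \nn/\nn J
$$
for which $\langle f_i,f_j\rangle$ is the class of $x_ix_j$. In degrees above
$2\tau$ there is room to move a variable from one argument to the other, so
$\langle u,v\rangle$ depends only on the product $uv$. This allows us to recover
the class of a form $h\in S$ of such a degree from $\varphi(h)$. In particular,
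a relation of degree above $2\tau$ lies in $\nn J$, and is not needed to
generate $J$.

The proof is in Section~\ref{sec:proof}. Section~\ref{sec:hilbert} contains two
known inequalities, which the earlier proofs also use. We include their proofs,
so that the argument depends on none of the references. Exchanging variables
between two monomials is the classical way to find the equations of a Veronese
ring. Proposition~\ref{prop:product}, where we do this, is an elementary form of
a known fact: the kernel $\Tor_2^T(T/I,T/I)$ of the multiplication map
$I\otimes_T I\to T$ vanishes above degree $2\tau$, as follows for instance from
\cite[Corollary 3.1]{EHU}. What we have not found in the literature is the use
of the pairing to bound relations.

\section{An example}
The following special case of an example in \cite{Derksen} shows where the
number $2\tau$ comes from.

\begin{example}
Suppose that $K$ contains a primitive $m$-th root of unity, $m\geq 2$, and let
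$G$ be the group of $m$-th roots of unity, acting on $K^2$ by scalars. The
minimal generators of $R\subseteq K[y_1,y_2]$ can be taken to be
$$
f_1=y_1^m,\quad f_2=y_1^{m-1}y_2,\quad\dots,\quad f_{m+1}=y_2^m,
$$
so $I=(y_1,y_2)^m$ and $\tau=m=|G|$. There are no nonzero relations of degree
below $2m$, because the $f_j$ are linearly independent. Hence the relation
$x_1x_3-x_2^2$ of degree $2m$ is not in $\nn J$, and Theorem~\ref{main} is
sharp. In terms of the pairing,
$$
f_1f_3=f_2f_2\qquad\mbox{but}\qquad
\langle f_1,f_3\rangle\neq\langle f_2,f_2\rangle .
$$
Here no variable can be moved from one argument to the other, since the argument
which loses it would leave $I$. One more degree removes this obstacle.
\end{example}

\section{Bounds for the Hilbert ideal}\label{sec:hilbert}
The Reynolds operator $\rho:T\to R$ is given by
$\rho(a)=|G|^{-1}\sum_{g\in G}ga$. It is $R$-linear, preserves degrees, and is
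the identity on $R$.

The first inequality below comes from Hilbert's proof of finite generation (see
also \cite[Lemma 2.1]{CS}). The second is due to Fogarty \cite{Fogarty}, and we
give Benson's version of the argument (see \cite[\S 3.8]{DK}).

\begin{lemma}\label{lem:known}
We have $d_j\leq\tau$ for all $j$, and $\tau\leq |G|$.
\end{lemma}
\begin{proof}
Choose linear forms $z_g\in T_1$, one for each $g\in G$. For every
$\sigma\in G$ we have $\prod_{g\in G}(z_g-\sigma gz_g)=0$, because the factor
with $g=\sigma^{-1}$ vanishes. Expanding and averaging over $\sigma$ gives
$$
\sum_{A\subseteq G}(-1)^{|A|}\,
\rho\Big(\prod_{g\in A}gz_g\Big)\prod_{g\notin A}z_g=0 .
$$
The terms with $A\neq\emptyset$ lie in $I$. So does the remaining term
$\prod_{g\in G}z_g$. Such products span $T_{|G|}$, and therefore $\tau\leq|G|$.

If $d_j>\tau$, then $f_j\in T_1T_{d_j-1}\subseteq T_1I$. Thus
$f_j=\sum_{d_i<d_j}a_if_i$ with $a_i\in T_{d_j-d_i}$. Applying $\rho$ gives
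$f_j=\sum_{d_i<d_j}\rho(a_i)f_i$. This expresses $f_j$ in terms of invariants of
lower degree, contrary to minimality.
\end{proof}

\section{The bound for the syzygy ideal}\label{sec:proof}
\begin{proposition}\label{prop:product}
Let $M$ be a vector space, and let $\langle\ ,\ \rangle:I\times I\to M$ be a
$K$-bilinear map with $\langle tu,v\rangle=\langle u,tv\rangle$ for all $t\in T$
and $u,v\in I$. If $d>2\tau$, then there is a linear map $L:T_d\to M$ such that
$$
L(uv)=\langle u,v\rangle\qquad\mbox{for all $u\in T_\tau$ and $v\in T_{d-\tau}$.}
$$
\end{proposition}
\begin{proof}
For linear forms $z_1,\dots,z_d$, both $z_1\cdots z_\tau$ and
$z_{\tau+2}\cdots z_d$ have degree at least $\tau$, so they lie in $I$. Hence
$$
\langle z_1\cdots z_\tau,\ z_{\tau+1}\cdots z_d\rangle=
\langle z_1\cdots z_{\tau+1},\ z_{\tau+2}\cdots z_d\rangle .
$$
Swapping $z_k$ and $z_{k+1}$ does not change the left side if $k\neq\tau$, and
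does not change the right side if $k=\tau$. So this multilinear function of
$z_1,\dots,z_d$ is symmetric, and defines a linear map $L$ on the symmetric
power $T_d$ of $T_1$. The formula for $L(uv)$ holds when $u$ and $v$ are
products of linear forms, and in general by bilinearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The quotient $M=\nn/\nn J$ is a module over $S/J=R$. Let $e_j\in M$ be the class
of $x_j$. Then $f_je_i=f_ie_j$, since both are the class of $x_ix_j$. For
elements $u=\sum_i a_if_i$ and $v=\sum_j b_jf_j$ of $I$ we therefore have
$$
\sum_i\rho(a_iv)\,e_i=\sum_{i,j}\rho(a_ib_j)\,f_je_i
=\sum_{i,j}\rho(a_ib_j)\,f_ie_j=\sum_j\rho(ub_j)\,e_j .
$$
The first sum does not depend on the choice of the $b_j$, and the last does not
depend on the choice of the $a_i$. So their common value depends only on $u$ and
$v$; call it $\langle u,v\rangle$. These two sums also show that the pairing is
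bilinear and that $\langle tu,v\rangle=\langle u,tv\rangle$ for $t\in T$.

Fix $d>2\tau$ and take $L:T_d\to M$ from Proposition~\ref{prop:product}. By
Lemma~\ref{lem:known} we have $d-d_j\geq\tau$, so $T_{d-d_j}$ is spanned by
products $uw$ with $u\in T_\tau$ and $w\in T_{d-d_j-\tau}$. The last sum above
gives $L(uwf_j)=\langle u,wf_j\rangle=\rho(uw)e_j$. By linearity,
$$
L(af_j)=\rho(a)\,e_j\qquad\mbox{for all $a\in T_{d-d_j}$.}
$$

Now let $h\in J$ be homogeneous of degree $d$, and write $h=\sum_j h_jx_j$ with
$h_j$ homogeneous of degree $d-d_j$. Since $\rho$ fixes $\varphi(h_j)$, the
class of $h$ in $M$ is
$$
\sum_j\varphi(h_j)\,e_j=L\Big(\sum_j\varphi(h_j)f_j\Big)=L(\varphi(h))=0 .
$$
Thus $h\in\nn J$, so $h$ is an $S$-linear combination of homogeneous relations
of lower degree. By induction on $d$, the relations of degree at most $2\tau$
generate $J$. Finally, $2\tau\leq 2|G|$ by Lemma~\ref{lem:known}.
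\end{proof}

\begin{thebibliography}{9}
\bibitem{BCR} W.~Bruns, A.~Conca and T.~R\"omer, {\it Koszul cycles}, in:
Combinatorial Aspects of Commutative Algebra and Algebraic Geometry, Abel
Symp.~{\bf 6}, Springer, 2011, 17--33; arXiv:1009.1230.

\bibitem{CS} M.~Chardin and P.~Symonds, {\it Degree bounds on homology and a
conjecture of Derksen}, Compos. Math.~{\bf 152} (2016), 2041--2049;
arXiv:1410.0150.

\bibitem{Derksen} H.~Derksen, {\it Degree bounds for syzygies of invariants},
Adv. Math.~{\bf 185} (2004), 207--214; arXiv:math/0205174.

\bibitem{DK} H.~Derksen and G.~Kemper, {\it Computational Invariant Theory},
Encyclopaedia of Mathematical Sciences~{\bf 130}, Springer, 2002.

\bibitem{EHU} D.~Eisenbud, C.~Huneke and B.~Ulrich, {\it The regularity of Tor
and graded Betti numbers}, Amer. J. Math.~{\bf 128} (2006), 573--605;
arXiv:math/0405373.

\bibitem{Fleischmann} P.~Fleischmann, {\it The Noether bound in invariant theory
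of finite groups}, Adv. Math.~{\bf 156} (2000), 23--32.

\bibitem{Fogarty} J.~Fogarty, {\it On Noether's bound for polynomial invariants
of a finite group}, Electron. Res. Announc. Amer. Math. Soc.~{\bf 7} (2001),
5--7.

\bibitem{Noether} E.~Noether, {\it Der Endlichkeitssatz der Invarianten
endlicher Gruppen}, Math. Ann.~{\bf 77} (1916), 89--92.

\bibitem{Snowden} A.~Snowden, {\it A remark on a conjecture of Derksen},
J. Commut. Algebra~{\bf 6} (2014), 109--112.
\end{thebibliography}
\end{document}
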